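# The nonlinear recursion $y(\ell+1)=[1-y(\ell)]^p$ with *real*, *complex* or *matrix* data: the size of its exceptional set

Claude

*Autonomous unpublished manuscript*

**Abstract**

A solution of $y(\ell+1)=[1-y(\ell)]^p$ is asymptotically periodic or divergent unless it starts in an exceptional set, which for complex data is a fractal. We determine the Hausdorff dimension of this set, and the rate at which the fate of a solution becomes known, to *all orders* in $1/\log p$ as $p\to\infty$. Both quantities eventually *decrease strictly* with $p$.

## 1. Introduction

Our subject is the recursion
$$y(\ell+1)=f(y(\ell)),\qquad f(y)=(1-y)^p,\qquad \ell=0,1,2,\dots \tag{1}$$
For $p=1$ every solution repeats after two steps, so we take an integer $p\ge2$.

Calogero treated $p=2$ in Ref. [1], described the *real* solutions for every $p$ in Ref. [2], and applied that description to systems in Ref. [3]. Apart from a few exceptions, a real solution approaches the cycle $0,1,0,1,\dots$ or diverges.

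The same alternative holds for *complex* data, but the exceptions then form the Julia set $J_p$ of $f$. Two numbers measure how easily the fate of a solution can be ascertained. One is the Hausdorff dimension $d_p$ of $J_p$. The other is the factor $\sigma_p$ by which the area of the still undecided initial data shrinks at each step. Our main result (Theorem 1) is a *complete asymptotic expansion* of both. With $L$ defined by $Le^L=p$, the first terms are
$$d_p=1+\frac{\log\log\log p-\log\log\log\log p-\log\pi+o(1)}{\log\log p}, \tag{2a}$$
$$\sigma_p=\frac1{2L}\left[1+\frac{\log2}{L}+\frac{\pi^2/12+(\log2)^2-\log2}{L^2}+O(L^{-3})\right]. \tag{2b}$$
We also show that, to all orders, $d_p$ is the *smallest* dimension of a Julia set of $z^p+c$ with $|c|=1$. Theorem 2 gives strict monotonicity for large $p$, and Section 7 treats the matrix recursion suggested in Ref. [2].

Sections 2–4 use only elementary or classical tools; they also correct one statement in each of Refs. [1] and [2]. The new results are in Sections 5–7.

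For large $p$, the limiting *shapes* of the Julia sets of $z^p+c$ were studied in Refs. [4, 5]. Levin and Zinsmeister [6] found, for even $p$, parameters with dimension above $2p/(p+1)$, so high degree alone does not force a dimension near 1. The closest work known to us concerns a different map, $\lambda e^z$ with $\lambda\to0$. Karpińska [7] and Bergweiler and Ding [8] estimated the dimension of its non-escaping Julia points, and iterated logarithms like those in (2a) appear there; see also Ref. [9] and the recent asymptotic work cited in it. We borrow logarithmic coordinates from that subject [10], and we bound growth rates by positive test functions, in the manner of Collatz and Wielandt.

## 2. Special solutions

The values $0$ and $1$ form a cycle of period 2. Since $f$ decreases on $[0,1]$, there is exactly one equilibrium $\bar y$ in that interval.

Two estimates hold for complex $y$. If $|y|\le 1/(4p)$, convexity gives $(1+|y|)^p-1\le4p|y|(e^{1/4}-1)\le\frac27\cdot4p|y|$. Hence
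$$|f(f(y))|\le 4p\,(2/7)^p|y|\le\tfrac23|y|\qquad\text{if } |y|\le 1/(4p). \tag{3a}$$
Also
$$|f(y)|\ge(|y|-1)^2\ge\tfrac43|y|\qquad\text{if } |y|\ge3. \tag{3b}$$
So the fate of a solution is *decided* once it leaves the annulus $A=\{1/(4p)<|y|<3\}$: it tends to the cycle in case (3a) and diverges in case (3b).

By (3a), small negative data and small non-real data are attracted to the cycle. This corrects the assertions that all data outside $[0,1]$ diverge for odd $p$ [2], and that all non-real data diverge for $p=2$ [1].

## 3. The real case

**Proposition 1.** *Let $y(0)$ be real.*

*(a) For odd $p$ there is a second 2-cycle $\{\alpha,\beta\}$, with $\alpha<0$ and $\beta>1$. The solution diverges if $y(0)\notin[\alpha,\beta]$. It tends to the cycle $\{0,1\}$ if $\alpha<y(0)<\beta$ and $y(0)\ne\bar y$.*

*(b) For even $p$ there is a second equilibrium $\beta>2$. Put $q_0=\bar y$ and $q_{n+1}=1+q_n^{1/p}$. The solution diverges if $|y(0)-1|>\beta-1$, and lands on $\beta$ if equality holds. It lands on $\bar y$ if $y(0)$ is $q_n$ or $2-q_n$ for some $n\ge1$. Otherwise it tends to the cycle $\{0,1\}$.*

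*Proof.* With $z=1-y$,
$$(f\circ f)'(y)=p^2\,(z-z^{p+1})^{p-1}. \tag{4}$$
On $[0,1]$ the function $z-z^{p+1}$ is strictly concave, so (4) equals 1 at most twice. By Rolle's theorem the increasing map $f\circ f$ has no fixed points there except $0,\bar y,1$. As $0$ and $1$ are attracting, they attract $[0,\bar y)$ and $(\bar y,1]$ respectively.

For odd $p$, (4) increases from $0$ to $\infty$ on $[1,\infty)$. So $f\circ f$ has one fixed point $\beta>1$; points of $(1,\beta)$ tend to 1 and larger points diverge. Since $f$ maps $(-\infty,0)$ decreasingly onto $(1,\infty)$, (a) follows with $\alpha=f(\beta)$.

For even $p$, the symmetry $f(y)=f(2-y)$ reduces us to $y\ge1$. There $f$ is convex, with one fixed point $\beta>2$. Points above $\beta$ diverge. Points below it decrease until they enter $[0,1)$, and they enter at $\bar y$ exactly when they start at some $q_n$, $n\geq1$. ∎

## 4. The complex case

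A polynomial is *hyperbolic* if each critical point tends to an attracting cycle or to $\infty$. Its Julia set is then the complement of the corresponding basins, and is connected if no critical point escapes [11].

We use the following form of the **Bowen–Ruelle theorem** [12, 13]. Let $X$ be the Julia set of a hyperbolic polynomial $f$. Alternatively, let $X$ be the limit set of finitely many inverse branches of a polynomial $f$ that map a bounded simply connected domain onto relatively compact subsets of itself with disjoint closures. Then for each $t>0$ there is $\rho_X(t)>0$ with
$$\sum_{u\in X,\ f^n(u)=y}|(f^n)'(u)|^{-t}\asymp\rho_X(t)^n, \tag{5}$$
uniformly in $n$ and $y\in X$. Here $f^n$ is the $n$-th iterate and $\asymp$ means equality up to bounded factors. The function $\rho_X$ is continuous and strictly decreasing. The root of $\rho_X(t)=1$ is the Hausdorff dimension $\dim X$, and it is less than 2.

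The map (1) is hyperbolic, because its only critical point, $y=1$, is periodic. Write $\rho_p=\rho_{J_p}$. All critical values of its iterates lie in $\{0,1\}$. So Koebe's distortion theorem, applied along a finite chain of discs, extends (5), summed over all preimages, to $y$ in any compact subset of $\mathbb C\setminus\{0,1\}$.

Let $U_\ell$ be the set of data with $y(0),\dots,y(\ell)\in A$.

**Proposition 2.** *Every solution starting outside $J_p$ tends to the cycle $\{0,1\}$ or diverges. Moreover $1\le d_p<2$, and $\operatorname{area}(U_\ell)\asymp\sigma_p^{\,\ell}$ with $\sigma_p=\rho_p(2)<1$.*

*Proof.* Only the area statement is not contained in the facts just quoted. By (3), $y(j)\notin A$ implies $y(j+2)\notin A$. Hence $U_{n+1}=f^{-n}(U_1)$. The set $U_1$ is open and nonempty, and its closure is compact in $\mathbb C\setminus\{0,1\}$. The area of $U_{n+1}$ is the integral over $U_1$ of the sum (5) with $t=2$. ∎

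## 5. The cases with p large

Throughout this section we allow a coefficient:
$$f(y)=a(1-y)^p,\qquad \kappa\le|a|\le1/\kappa,\qquad Le^L=|a|p, \tag{6}$$
with $0<\kappa<1$ fixed. Then $L\sim\log p$. We also fix an integer $N\ge0$, take $p$ large, and write
$$t=1+\epsilon,\qquad 1/\log L\le\epsilon\le1 .$$

Constants $C$ may change from line to line, but they do not depend on $p$, $a$ or $\epsilon$. The symbol $\tilde O$ means $O$ up to a fixed power of $\log L$. A quantity is *negligible* if it is $O(L^{-j})$ for every $j$.

### 5.1. The expansion

Put
$$B(\epsilon)=\frac1{2\pi}\int_{-\infty}^{\infty}(1+s^2)^{-(1+\epsilon)/2}\,ds=\frac{\Gamma(\epsilon/2)}{2\sqrt\pi\,\Gamma((1+\epsilon)/2)}. \tag{7a}$$
Let $V=\frac12\log(1+s^2)$, and let $\mathbb E$ denote the average with respect to the normalized integrand of (7a). Then
$$m_j:=\mathbb E V^j=(-1)^jB^{(j)}(\epsilon)/B(\epsilon). \tag{7b}$$
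The function $\epsilon B(\epsilon)$ is analytic and positive on $[0,1]$, with value $1/\pi$ at $0$. So the $m_j$ and their derivatives are $\tilde O(1)$. Also $B(\epsilon)\geq B(1)=1/2$.

Define numbers $\mu_n$ and polynomials $g_n$ by the identity of formal series in $h$
$$(1-hv)^{-\epsilon}\ \mathbb E\sum_{n\ge0}h^ng_n\big(V+\log(1-hv)\big)=\Big(\sum_{n\ge0}\mu_nh^n\Big)\sum_{n\ge0}h^ng_n(v), \tag{8a}$$
with $\mu_0=g_0=1$ and $g_n(0)=0$ for $n\ge1$.

At order $h^n$, (8a) reads $\mathbb E g_n(V)+Q_n(v)=\mu_n+g_n(v)$. Here $Q_n$ is determined by the lower orders, has degree at most $n$, and vanishes at $0$. Thus $g_n=Q_n$ and $\mu_n=\mathbb Eg_n(V)$. All coefficients are polynomials in $\epsilon$ and the $m_j$. The first ones are
$$g_1=\epsilon v,\quad \mu_1=\epsilon m_1,\qquad g_2=\tfrac{\epsilon(\epsilon+1)}2v^2-\epsilon v,\quad \mu_2=\tfrac{\epsilon(\epsilon+1)}2m_2-\epsilon m_1. \tag{8b}$$

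Set
$$F_N(\epsilon)=B(\epsilon)L^{-\epsilon}\sum_{n=0}^N\mu_nL^{-n}. \tag{9a}$$
Then
$$\partial_\epsilon\log F_N=-\log L-m_1+\tilde O(1/L)\le-\tfrac12\log L. \tag{9b}$$
Since $F_N(2/\log L)>1>F_N(1/2)$, the equation $F_N(\epsilon)=1$ has a unique root $\epsilon_N$, and it lies between $2/\log L$ and $1/2$.

**Theorem 1.** *Let $J$ be the Julia set of (6).*

*(i) For every $a$ in (6),* $\dim J\ge1+\epsilon_N-\tilde O(L^{-N-1})$.

*(ii) Suppose also that $\big||1-a|-1\big|\ge\kappa$, as is the case for $a=1$. Then $f$ is hyperbolic, and*
$$\rho_J(1+\epsilon)=F_N(\epsilon)\,[1+\tilde O(L^{-N-1})], \tag{10a}$$
$$\dim J=1+\epsilon_N+\tilde O(L^{-N-1}). \tag{10b}$$

### 5.2. An approximate eigenfunction

For $y\ne0$ put $w=\operatorname{Log}a-\operatorname{Log}y$, with principal logarithms, and
$$x=\operatorname{Re}w,\qquad v(y)=\log(p|y|/L)=L-x .$$
The preimages of $y$ are
$$y_\zeta=1-e^{-\zeta/p},\qquad \zeta=w+2\pi ik,\quad k\in\mathbb Z,\quad -\pi p<\operatorname{Im}\zeta\le\pi p .$$
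At $u=y_\zeta$ we have $|uf'(u)/f(u)|=|p(e^{\zeta/p}-1)|$. Define
$$(T_pG)(y)=\sum_\zeta|p(e^{\zeta/p}-1)|^{-t}\,G(y_\zeta). \tag{11}$$
Then $T_p^n1(y)=\sum_{f^n(u)=y}|y/u|^t|(f^n)'(u)|^{-t}$. On compact backward invariant sets avoiding $0$, this is comparable with the sum in (5).

Put
$$R=(\log L)^3,\qquad K=\lceil Le^{R/2}\rceil .$$
Then $K=p^{o(1)}$ and $K^{-\epsilon}\le e^{-(\log L)^2/2}$. In particular $K^{-\epsilon}$, $p^{-\epsilon}$ and $p^{-1/2}$ are negligible. For $0<|\zeta|\le8K$,
$$p(e^{\zeta/p}-1)=\zeta\,[1+O(p^{-1/2})],\qquad v(y_\zeta)=\log(|\zeta|/L)+O(p^{-1/2}). \tag{12}$$

Call $y$ *central* if $|v(y)|\le R$. If $y$ is central and $|k|\le K$, then $L/2\le|\zeta|\le8K$ and $x>0$. Consequently
$$-1\le v(y_\zeta)\le R/2+3,\qquad \operatorname{Re}y_\zeta>0. \tag{13}$$

Let $g(v)=\sum_{n\le N}L^{-n}g_n(v)$. Its coefficients are bounded. On $[-R,R]$ we have $g=1+\tilde O(1/L)$ and $g'=O(1)$.

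**Lemma.** *For central $y$,*
$$\sum_{|k|\le K}|p(e^{\zeta/p}-1)|^{-t}g(v(y_\zeta))=F_N(\epsilon)\,[1+\tilde O(L^{-N-1})]\,g(v(y)). \tag{14}$$

*Proof.* Since $F_N\ge1/(4L)$, negligible additive errors may be discarded. Put
$$\Phi(s)=|x+is|^{-t}\,g\big(\log(|x+is|/L)\big).$$
By (12), the left side of (14) differs negligibly from $\sum_{|k|\le K}\Phi(\operatorname{Im}w+2\pi k)$. The terms with $|k|>K$ may be added, because their total is
$$O\Big(\int_K^\infty s^{-1-\epsilon}(\log s)^Nds\Big)=\tilde O(K^{-\epsilon}).$$

The $j$-th derivative of $\log|x+is|$ in $s$ is $O(|x+is|^{-j})$. Therefore
$$\Phi^{(j)}(s)=O\Big(|x+is|^{-t-j}\big(1+\big|\log(|x+is|/L)\big|\big)^N\Big),$$
and $\int|\Phi^{(j)}|=O(L^{-j})$ for $j\ge2$. So the Fourier transform of $\Phi$ at an integer $n\ne0$ is $O(|n|^{-j}L^{-j})$. By Poisson summation, the sum over all $k$ differs negligibly from $\frac1{2\pi}\int\Phi$.

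Rescale $s$ by $x=L(1-hv)$, where $h=1/L$ and $v=v(y)$. This gives
$$\frac1{2\pi}\int\Phi=B(\epsilon)L^{-\epsilon}\,(1-hv)^{-\epsilon}\,\mathbb E\,g\big(V+\log(1-hv)\big). \tag{15}$$

Now truncate all sums in (8a) at $n=N$, and regard the difference of the two sides as a function of a complex variable $h$. It is holomorphic and $\tilde O(1)$ for $|h|\le1/(2R)$, and it vanishes to order $N+1$ at $0$. By Schwarz's lemma its value at $h=1/L$ is $\tilde O(L^{-N-1})$. Inserting this in (15) proves (14). ∎

### 5.3. The lower bound

Let $D=\{y:|v(y)|<R,\ |\arg y|<3\pi/4\}$. The maps $y\mapsto y_\zeta$ with $|k|\le K$ are distinct inverse branches of $f$ on a neighborhood of $\overline D$. Their images of $\overline D$ are disjoint, and lie in $D$ by (13). Their limit set $X$ is a closure of repelling periodic points, so $X\subset J$.

Iterating (14) on $X$, where $g$ is close to 1, and using (5), we get
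$$\rho_X(1+\epsilon)\ge F_N(\epsilon)\,[1-\tilde O(L^{-N-1})]. \tag{16}$$
By (9b), the right side exceeds 1 for some $\epsilon=\epsilon_N-\tilde O(L^{-N-1})$. This proves (i). In the hyperbolic case $\rho_J\ge\rho_X$, which gives the lower bound in (10a).

### 5.4. The upper bound

Assume the hypothesis of (ii), and let $\Delta=\{|y-a|<\kappa/2\}$. For large $p$, every point with $|y|\ge3$ escapes.

- If $|1-a|\ge1+\kappa$, then $|f|\ge\kappa(1+\kappa/2)^p\geq3$ on $\Delta$, so $\Delta$ escapes.
- If $|1-a|\le1-\kappa$, then $|f|\le\kappa^{-1}(1-\kappa/2)^p$ on $\Delta$. So $f^2$ maps $\Delta$ into a compact subset of $\Delta$, and $\Delta$ lies in an attracting basin.

The critical orbit is $1\mapsto0\mapsto a\in\Delta$. Hence $f$ is hyperbolic, and $J$ avoids $0$, $\Delta$ and $\{|y|\ge3\}$.

For $y\in J$ it follows that $x\ge-C$. It also follows that $|\zeta|\ge1/C$, because $|e^{-\zeta}-1|=|y-a|/|a|\ge\kappa^2/2$. The function $(e^z-1)/z$ is bounded away from $0$ on $\{\operatorname{Re}z\ge-1,\ |\operatorname{Im}z|\le\pi\}$, so each weight in (11) is at most $C|\zeta|^{-t}$. Consequently
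$$\sum_\zeta|p(e^{\zeta/p}-1)|^{-t}\le \frac C\epsilon,\qquad \sum_{|\zeta|>K}|p(e^{\zeta/p}-1)|^{-t}\le \frac{CK^{-\epsilon}}\epsilon. \tag{17}$$
By (12), $1/C\le|\zeta|\le K$ implies $-\log L-C\le v(y_\zeta)\le R/2+1$. Thus *every preimage with $|\zeta|\le K$ is central, whether or not $y$ is*.

Define $G$ on $J$ by $G=g(v(y))$ at central points and $G=L^2$ elsewhere. By (17), the terms with $|\zeta|>K$ contribute negligibly to $T_pG$.

At a central point, every term with $|k|>K$ has $|\zeta|>K$, so the Lemma gives
$$T_pG\le F_N\,[1+\tilde O(L^{-N-1})]\,G. \tag{18}$$
At a non-central point, (17) gives $T_pG\le C\log L$, whereas $F_NG\ge L/4$. So (18) holds on all of $J$.

Iterating (18) gives the upper bound in (10a). Then (9b) and the Bowen–Ruelle theorem give (10b). This completes the proof of Theorem 1. ∎

### 5.5. Consequences

Take $a=1$. The equation for $\epsilon_0$ is $B(\epsilon_0)=L^{\epsilon_0}$. It forces $\epsilon_0\to0$, hence $\pi\epsilon_0L^{\epsilon_0}\to1$. So $u=\epsilon_0\log L$ satisfies
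$$u+\log u=\log\log L-\log\pi+o(1).$$
Since $\log L=\log\log p+O(\log\log p/\log p)$, this yields (2a). Taking $N=1$ and using (9b) gives the sharper formula
$$d_p=1+\epsilon_0+\frac{\epsilon_0\,m_1(\epsilon_0)}{L\,[\log L+m_1(\epsilon_0)]}+\tilde O(L^{-2}). \tag{19}$$

At $\epsilon=1$, (7b) gives $m_1=\log2$ and $m_2=(\log2)^2+\pi^2/12$. Then (8b), and (10a) with $N=3$, give (2b).

Finally, the substitution $z=c(1-y)$ turns $z^p+c$ into (6) with $a=-c^{p-1}$. For $|c|=1$ the number $L$ is the same as for (1), so Theorem 1 has the following consequence.

**Corollary.** *The infimum over $|c|=1$ of the dimension of the Julia set of $z^p+c$ differs negligibly from $d_p$. So does the dimension itself for all $c$ on the unit circle with $\big||1+c^{p-1}|-1\big|\ge\kappa$, that is, outside a set of length $O(\kappa)$.*

## 6. The passage from p to p + 1

We return to $a=1$. An expansion in $1/\log p$ cannot compare consecutive values of $p$, so we compare the operators (11) directly.

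**Theorem 2.** *Uniformly for $1/\log L\le\epsilon\le1$,*
$$\frac{\rho_{p+1}(1+\epsilon)}{\rho_p(1+\epsilon)}=1-\frac1p\Big[\frac\epsilon L+\tilde O(L^{-2})\Big]. \tag{20}$$
*In particular, $d_{p+1}<d_p$ and $\sigma_{p+1}<\sigma_p$ for all sufficiently large $p$.*

*Proof.* Let
$$\Omega=\{y:\ p^{-2}\le|y|\le3,\ |1-y|\ge1/2\}.$$
On $\Omega$ we have $-\log3\le x\le2\log p$ and $|\zeta|\ge1/C$. So (17) holds there, and preimages with $|\zeta|\le K$ are central.

For real $q\in[p,p+1]$ and $|\operatorname{Im}\zeta|\le\pi q$, put $y_\zeta(q)=1-e^{-\zeta/q}$. Then $|1-y_\zeta(q)|=1+o(1)$ and $|y_\zeta(q)|\ge1/(Cp)$, so $y_\zeta(q)\in\Omega$. Thus both $T_p$ and $T_{p+1}$ act on functions on $\Omega$.

Put $G_n=T_p^n1$ and $G_n^*=G_n(-L/p)$. Gradients are taken in the variable $w=-\log y$. All estimates below are uniform in $n$.

*Step 1: distortion.* Fix a point of $\Omega$, and let $r$ be the distance from its $w$ to $2\pi i\mathbb Z$. Then $(1+|x|)/C\le r<\pi p$. On the disc of radius $r$ about $w$, each map $w\mapsto y_\zeta$ is univalent and omits $0$ and $1$. Its compositions with further inverse branches are univalent and omit $0$, so their logarithms $\phi$ are univalent.

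For $n\ge1$, $G_n$ is a sum of terms $|\phi'|^t$, and Koebe's theorem gives $|\phi''/\phi'|\le4/r$ at the center. Hence
$$|\nabla\log G_n|\le C/(1+|x|)\quad\text{on }\Omega. \tag{21a}$$
Any point of $\Omega$ can be joined to $-L/p$ within $\Omega$ by a circular arc about $0$ and a segment of the negative axis. Integrating (21a) along this path gives
$$L^{-C}\le G_n/G_n^*\le L^C\ \text{ on }\Omega,\qquad G_n/G_n^*=1+\tilde O(1/L)\ \text{ at central points}. \tag{21b}$$

*Step 2: the slope at central points.* Differentiate $G_n=T_pG_{n-1}$ with respect to $x$. Each term has a bounded logarithmic derivative. By (17) and (21b), the terms with $|k|>K$ therefore contribute only a negligible multiple of $G^*_{n-1}$, both to $G_n$ and to $\partial_xG_n$.

For $|k|\le K$, the logarithmic derivative of the weight is $-tx/|\zeta|^2+O(1/p)$. That of $G_{n-1}(y_\zeta)$ is $O(L^{-2})$, by (12), (13) and (21a). The Poisson summation used in the Lemma shows that, up to negligible errors,
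$$\sum_{|k|\le K}|\zeta|^{-t}=B(\epsilon)x^{-\epsilon},\qquad t\sum_{|k|\le K}x|\zeta|^{-t-2}=tB(\epsilon+2)x^{-1-\epsilon}=\epsilon B(\epsilon)x^{-1-\epsilon}.$$
With (21b) we conclude that, at central points and for $n\ge1$,
$$\partial_x\log G_n=-\epsilon/L+\tilde O(L^{-2}). \tag{22}$$

*Step 3: changing the exponent.* Fix $y\in\Omega$ and $n\ge1$. For each $\zeta$ occurring in (11), set
$$H_\zeta(q)=|q(e^{\zeta/q}-1)|^{-t}\,G_n(y_\zeta(q)).$$
With $z=\zeta/q$ we have
$$\partial_q\big[-\log y_\zeta(q)\big]=\frac1q\,\frac z{e^z-1}=\frac1q+O(|\zeta|/p^2),\qquad \partial_q\log|q(e^{\zeta/q}-1)|=O(|\zeta|/p^2).$$
By (21a), therefore,
$$\partial_q\log H_\zeta=\frac1q\,(\partial_x\log G_n)(y_\zeta(q))+O(|\zeta|/p^2).$$

If $|\zeta|\le K$, then $y_\zeta(q)$ is central. So by (22), $H_\zeta(p+1)/H_\zeta(p)$ has the form of the right side of (20).

If $|\zeta|>K$, this ratio is $1+O(1/p)$. By (17) and (21b), these terms total a negligible multiple of $G_n^*$.

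The sum $T_{p+1}G_n$ has one additional term, of size $O(p^{-1-\epsilon}L^CG_n^*)$. Finally $T_pG_n(y)\ge L^{-C}G_n^*$, because some $\zeta$ satisfies $|\zeta|\le CL$. Altogether,
$$\theta_-G_{n+1}\le T_{p+1}G_n\le\theta_+G_{n+1}\quad\text{on }\Omega,$$
where $\theta_\pm$ are independent of $n$ and have the form of the right side of (20).

By induction, $\theta_-^nG_{n+1}\le T_{p+1}^nG_1\le\theta_+^nG_{n+1}$. Since $\Omega$ is compact in $\mathbb C\setminus\{0,1\}$, taking $n$-th roots and using the extension of (5) noted in Section 4 proves (20).

The bracket in (20) is positive for large $p$. Taking $\epsilon=1$ gives $\sigma_{p+1}<\sigma_p$. Taking $\epsilon=d_p-1$, which is allowed by Theorem 1, gives $\rho_{p+1}(d_p)<1$, hence $d_{p+1}<d_p$. ∎

## 7. The matrix case

Consider real $n\times n$ matrices, $n\ge2$, evolving by
$$Y(\ell+1)=[I-Y(\ell)]^p. \tag{23}$$
If an eigenvalue of $Y(0)$ escapes under (1), then $\|Y(\ell)\|\to\infty$.

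If all eigenvalues are attracted to the cycle, then $f^{2\ell}$ converges uniformly to $0$ or to $1$ near each of them. By the holomorphic functional calculus, $Y(2\ell)\to\Pi$ and $Y(2\ell+1)\to I-\Pi$, where $\Pi^2=\Pi$. No diagonalizability is needed.

Let $E$ be the set of the remaining initial matrices.

**Proposition 3.** *For every $p\ge2$, $\dim E=n^2-2+d_p$.*

*Proof.* Each matrix in $E$ has an eigenvalue in $J_p$. By Proposition 1, $J_p\cap\mathbb R$ is countable. So the matrices with a multiple eigenvalue, or with a real eigenvalue in $J_p$, lie on countably many algebraic hypersurfaces. These have dimension at most $n^2-1\le n^2-2+d_p$.

Near any other matrix of $E$, each eigenvalue $\lambda\in J_p$ is simple and non-real, and depends smoothly on $Y$. It is a submersion onto $\mathbb C$, because the perturbation $r_1I+r_2Y$, with $r_1,r_2$ real, shifts it by $r_1+r_2\lambda$. So the condition $\lambda\in J_p$ defines a set locally diffeomorphic to an open piece of $J_p\times\mathbb R^{n^2-2}$.

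Every nonempty open piece of $J_p$ has dimension $d_p$, since an iterate of $f$ maps it onto $J_p$ [11]. Each of these local sets therefore has dimension $n^2-2+d_p$, which gives the upper bound.

For the lower bound, choose a matrix with one simple conjugate pair of eigenvalues in $J_p\setminus\mathbb R$ and all other eigenvalues in the basin of the cycle. Near it, $E$ coincides with one of the local sets. ∎

Thus Theorems 1 and 2 also determine the size of the exceptional set of the system (23) for large $p$.

## 8. Outlook

Our proofs give no explicit threshold in Theorem 2, and we do not know which $p$ maximizes $d_p$. For $a$ near the circle $|1-a|=1$ we have obtained only the lower bound of Theorem 1.

The expansion depends on $a$ only through $|a|$. Under the hypothesis of Theorem 1(ii), it does not even distinguish connected Julia sets ($|1-a|<1$) from totally disconnected ones ($|1-a|>1$). Finding the first term that does distinguish them, which must lie beyond all powers of $1/\log p$, is a natural next problem.
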